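# Distributed distance sensitivity oracles from plain shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manoharan and Ramachandran constructed a distance sensitivity oracle for directed weighted graphs in the CONGEST model. It takes $\tilde O(n^{3/2})$ preprocessing rounds, stores $\tilde O(n)$ words per node, and answers any $k$ queries in $O(k+D)$ rounds. We give a short proof of this theorem, in which all the oracle's tables come from ordinary single-source shortest-path computations. Only $O(\log n)$ computations per source are needed. The same proof therefore lowers the preprocessing to $\tilde O(n)$ rounds, which is optimal up to logarithmic factors.

## 1. Introduction

Let $G$ be a directed graph on $n$ vertices, without loops or parallel edges. Its weights $w$ are nonnegative integers bounded by a polynomial in $n$. In the CONGEST model, the underlying undirected graph is a communication network of diameter $D$. In each round, each link carries one word of $O(\log n)$ bits in each direction.

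A *distance sensitivity oracle* preprocesses $G$ and then answers queries $(x,y,e)$. The answer is $d(x,y,e)$, the distance from $x$ to $y$ in $G-e$. A query is announced at an endpoint of $e$, and node $y$ must learn the answer. The queries in a batch may involve different edges. The size of the oracle counts what the nodes keep after preprocessing.

### Previous results

The best bounds we know of are due to Manoharan and Ramachandran [MR]. Their main theorem is the second row below. Throughout, $\tilde O$ hides factors polylogarithmic in $n$.

| | Preprocessing rounds | Words per node | Rounds for $k$ queries |
|---|---|---|---|
| [MR], conference version | $\tilde O(n^{3/2})$ | $\tilde O(n^{3/2})$ | $O(k+D)$ |
| [MR, Theorem 2] | $\tilde O(n^{3/2})$ | $\tilde O(n)$ | $O(k+D)$ |
| [MR, Theorem 3] | $\tilde O(n)$ | $\tilde O(n)$ | $\tilde O(k\sqrt n+D)$ |
| **This paper** | $\tilde O(n)$ | $O(n\log n)$ | $O(k+D)$ |

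They also show that query time $O(k+D)$ requires $\Omega(n/\log^3 n)$ preprocessing rounds [MR, Theorem 7], and they ask whether the gap can be closed.

Sequentially, Bernstein and Karger [BK09] achieve $\tilde O(mn)$ preprocessing time on graphs with $m$ edges. They use a binary search for "bottleneck" vertices, which appears too expensive to distribute [MR, Section 5.2.3].

### Our result

**Theorem.** *There is a randomized CONGEST algorithm that preprocesses $G$ in $\tilde O(n)$ rounds and stores $O(n\log n)$ words per node. With high probability, the resulting oracle answers every batch of $k$ queries exactly in $O(k+D)$ rounds.*

This implies both Theorem 2 and Theorem 3 of [MR], and it closes the gap. We do not revisit their lower bounds or their results on second shortest paths.

The proof of [MR, Theorem 2] samples centers with random priorities and modifies an all-pairs algorithm to track them. It cuts paths into center intervals, develops an excluded-paths subroutine, and treats long and short intervals by separate methods. We need none of these steps. Our proof has three lemmas:

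1. Distances in one auxiliary graph give a sufficiently good bound for a whole set of possible failures.
2. That graph can be simulated with $O(\log n)$ copies of each node.
3. Each answer is determined by three stored numbers.

**Credit.** The power-of-two tables and Lemma 3 follow Demetrescu, Thorup, Chowdhury and Ramachandran [DTCR08]. Bernstein and Karger [BK08] observed that any value between the two bounds of Lemma 1 is good enough for such a query; see also [DZ17]. The arcs of our auxiliary graph adapt the relaxation rule of Suurballe and Tarjan [ST84] for shortest pairs of disjoint paths.

To our knowledge, two points are new. The Suurballe–Tarjan rule produces the values that an oracle needs (Lemma 1), and it can be evaluated by one shortest-path computation local to the network (Lemma 2). We prove all three lemmas from scratch.

## 2. Standard tools

Call a deterministic algorithm *light* if it takes $\tilde O(n)$ rounds and sends $\tilde O(1)$ words over each link in total. A sequence of $\tilde O(1)$ light algorithms, each run in a fixed time window, is light. We use three general facts, all of which are also used in [MR].

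**(A) Broadcast** [P00]. Any $k$ words, initially held anywhere, can be delivered to all nodes in $O(k+D)$ rounds by pipelining on a breadth-first tree.

**(B) Shortest paths** [GT24]. There is a light algorithm for exact single-source distances with polynomially bounded nonnegative integer weights. Each node learns its own distance. Like [MR], we use this for directed graphs. Since [GT24] states it for undirected graphs, the appendix checks the directed case.

**(C) Random delays** [LMR94, G15]. Any $n$ light algorithms can be run together in $\tilde O(n)$ rounds, with high probability.

To see (C), give each algorithm an independent uniform delay in $\{1,\dots,n\}$, and broadcast the delays. A given algorithm uses a given link in a given round with probability $\tilde O(1/n)$. By Chernoff and union bounds, every link has load $\tilde O(1)$ in every round. So it suffices to slow the clock by a factor $\tilde O(1)$.

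**Breaking ties.** We may assume that weights are positive and that shortest paths in $G$ are unique, by the usual isolation argument [MVV87]. Replace $w(e)$ by $nK\,w(e)+\rho(e)$, where the $\rho(e)$ are independent and uniform in $\{1,\dots,K\}$. Every original distance, in $G$ or in $G-e$, is recovered by dividing by $nK$ and rounding down.

Fix $x,y,e$ and the weights of all other edges. At most one value of $\rho(e)$ puts $e$ on some but not all shortest $x$–$y$ paths. So a tie exists with probability at most $n^4/K$. We take $K$ to be a large fixed power of $n$.

**Notation.** Suppose that $y$ is reachable from $x$. Let $P_{xy}$ be the shortest $x$–$y$ path and $d(x,y)$ its weight. The *excess* of an $x$–$y$ walk is its weight minus $d(x,y)$. For an edge set $S$, let $\delta(x,y,S)$ be the least excess of an $x$–$y$ walk avoiding $S$, or $\infty$ if there is none. Thus
$$d(x,y,e)=d(x,y)+\delta(x,y,e).$$

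## 3. One computation for many failures

Fix a source $x$ and ignore the vertices that it cannot reach. Let $T$ be its shortest-path tree. Let $T[u,v]$ be the path between $u$ and $v$ in $T$, ignoring directions and including both ends.

Give each edge $(u,v)$ of $G$ the *cost*
$$c(u,v)=d(x,u)+w(u,v)-d(x,v)\ \ge 0 .$$
The edges of cost zero are exactly the tree edges. By telescoping, the cost of a walk from $x$ equals its excess.

Let $F$ be any set of tree edges. Define a directed graph $A_F$ on the vertices of $T$ by the following rule.

> For every edge $(u,v)$ of $G$ that is not in $F$, and every vertex $z$ of $T[u,v]$, add an arc $z\to v$ of length $c(u,v)$.

Let $r(y)$ be the distance from $x$ to $y$ in $A_F$.

**Lemma 1.** *For every vertex $y$ and every $e\in F$,*
$$\delta(x,y,e)\ \le\ r(y)\ \le\ \delta(x,y,F\cap P_{xy}).$$

*Proof. Left inequality.* Put $f(v)=\delta(x,v,e)\ge0$. Since $f(x)=0$, it suffices to show that $f(v)\le f(z)+c(u,v)$ for each arc in the rule. Note that $(u,v)\ne e$.

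If $P_{xv}$ avoids $e$, then $f(v)=0$. If $P_{xu}$ avoids $e$, then $f(v)\le c(u,v)$. Otherwise $e$ lies on both paths, so it does not lie on $T[u,v]$. From $z$ we can descend along $T[u,v]$ to $u$ or to $v$ at no cost, and then take the edge $(u,v)$ if necessary. This walk avoids $e$, so $f(v)\le f(z)+c(u,v)$.

*Right inequality.* Let $Q$ be an $x$–$y$ path avoiding $F\cap P_{xy}$, and let $q(v)$ be the cost of its prefix ending at $v$. We show by induction along $Q$ that every vertex $v$ of $Q$ has a *witness*: a vertex $z\in T[v,y]$ with $r(z)\le q(v)$. The only possible witness for $y$ is $y$ itself, so this gives $r(y)\le q(y)$, as required.

The vertex $x$ is its own witness. Let $(u,v)$ be an edge of $Q$, and let $z$ be a witness for $u$. If $z\in T[v,y]$, then $z$ is also a witness for $v$. This always happens when $(u,v)\in F$: such an edge is a tree edge off $P_{xy}$, so $T[v,y]$ contains $T[u,y]$.

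In the remaining case, $(u,v)\notin F$. Also $z\in T[u,v]$, because $T[u,y]\subseteq T[u,v]\cup T[v,y]$. So the rule provides an arc $z\to v$, and
$$r(v)\le r(z)+c(u,v)\le q(v).$$
Hence $v$ is its own witness. ∎

An arc of $A_F$ may join nodes that are far apart in the network. We route these arcs through a centroid decomposition of $T$.

**Lemma 2.** *Suppose the endpoints of each edge know its cost and whether it is in $F$. Then a light algorithm gives every node $y$ the value $r(y)$.*

*Proof.* A *centroid* of a tree is a vertex whose removal leaves components of at most half the size. Remove a centroid of $T$ and recurse on the components. Call all trees that arise, including $T$, *pieces*. The recursion has $O(\log n)$ levels, and the pieces of one level are disjoint.

Each level is computed in $O(n)$ rounds with $O(1)$ words per link. In each piece $C$, one upward pass computes subtree sizes and one downward pass announces $|C|$. The deepest vertex whose subtree has more than $|C|/2$ vertices is a centroid, and it floods $C$ with its name. After the last level, neighbors exchange their lists of centroids.

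Build a graph $H$ as follows. It contains the *original* vertices of $T$ and a copy $v_C$ of $v$ for each piece $C$ containing $v$. Its arcs are:

1. $v\to v_C$, of length $0$, for each copy;
2. $u_C\to v_C$, of length $0$, whenever $u,v$ are adjacent in the tree $C$ and $u$ is the one nearer to its centroid;
3. $u_C\to v$ and $v_C\to v$, both of length $c(u,v)$, for each edge $(u,v)\notin F$ of $G$, where $C$ is the smallest piece containing both $u$ and $v$.

Among parallel arcs, only a shortest one need be kept.

Consider an edge $(u,v)$ and its piece $C$ in item 3. By minimality of $C$, its centroid $g$ lies on $T[u,v]$. Using arcs of types 1 and 2, an original vertex $z$ reaches $u_C$ exactly when $z\in T[g,u]$. It reaches $v_C$ exactly when $z\in T[g,v]$. The union of these two paths is $T[u,v]$.

So the paths of $H$ from one original vertex to the next realize exactly the arcs of $A_F$, with the same lengths. Hence $r(y)$ is the distance from $x$ to $y$ in $H$.

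Run (B) on $H$, with each node simulating itself and its copies. The graph $H$ has $O(n\log n)$ vertices. Each arc lies within a node or along a link, and each link carries $O(\log n)$ arcs. The simulation is therefore light. ∎

## 4. The oracle

### Preprocessing

We use the $O(\log n)$ integer intervals $I=\{h\}$ and $I=[h,2h)$, where $h=1,2,4,\dots$ and $h<n$. For each source $x$, do the following.

1. Compute distances from $x$ by (B). Neighbors exchange them, which determines the costs and the tree $T$.
2. In one pass down $T$, tell each node $y$ its depth and the first edge of $P_{xy}$.
3. For each interval $I$, apply Lemma 2 to the set $F$ of tree edges whose head has depth in $I$. Call the resulting value $R_I(x,y)$.

Node $y$ stores $d(x,y)$, the first edge of $P_{xy}$, and the values $R_I(x,y)$. We also run the whole procedure on the reversed graph, so that the corresponding data for $P_{xy}$, read backwards, are stored at $x$.

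The work for one source is light. By (C), all sources together take $\tilde O(n)$ rounds. Each node stores $O(n\log n)$ words.

Let $P_{xy}$ have vertices $p_0,\dots,p_L$ and edges $e_i=(p_{i-1},p_i)$. For every $t\in I$ with $t\le L$, Lemma 1 says
$$\delta(x,y,e_t)\ \le\ R_I(x,y)\ \le\ \delta\bigl(x,y,\{e_i: i\in I,\ i\le L\}\bigr). \tag{1}$$
For $I=\{h\}$ the two bounds coincide. So for every pair $(x,y)$ and every power of two $h\le L$:

- node $y$ knows $\delta(x,y,e)$ for the $h$-th edge $e$ of $P_{xy}$;
- node $x$ knows $\delta(x,y,e)$ for the $h$-th edge $e$ from the end of $P_{xy}$.

### Queries

**Lemma 3.** *Let $e=e_t$ with $2t\le L+1$, and let $h$ be the power of two with $h\le t<2h$. Put $a=p_{t-h}$ and $b=p_{t+h-1}$. Then*
$$\delta(x,y,e)=\min\bigl\{\delta(a,y,e),\ \delta(x,b,e),\ R_{[h,2h)}(x,y)\bigr\}.$$

*Proof.* The vertex $b$ exists because $t+h-1\le 2t-1\le L$. The subpaths $P_{xa}$ and $P_{by}$ of $P_{xy}$ avoid $e$. So the first term is the least excess of an $x$–$y$ walk that avoids $e$ and visits $a$, and the second is the same for $b$. Together with (1), this shows that all three terms are at least $\delta(x,y,e)$.

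For the converse, we may assume that $G-e$ has an $x$–$y$ path. Let $Q$ be a shortest one. If $Q$ visits $a$ or $b$, then the first or second term equals $\delta(x,y,e)$.

Otherwise $Q$ visits no $p_i$ with $t-h\le i\le t+h-1$. Indeed, suppose it visits one with $i<t$. The unique shortest path $P_{xp_i}$ avoids $e$, so it is a prefix of $Q$, and it contains $a$. Likewise, if $i\ge t$, then $P_{p_iy}$ is a suffix of $Q$ and contains $b$.

Since $t-h\le h-1$ and $2h-1\le t+h-1$, the path $Q$ avoids all of $e_h,\dots,e_{2h-1}$. By (1), the third term is at most the excess of $Q$, which is $\delta(x,y,e)$. ∎

*Proof of the Theorem.* The preprocessing and space bounds were shown above. To answer a batch, first broadcast all its queries.

Consider one query $(x,y,e)$. If $d(x,y)=\infty$, then $y$ answers $\infty$. Otherwise $y$ reconstructs $P_{xy}$ locally, since it knows the first edge of $P_{zy}$ for every $z$. Node $x$ does the same from the reversed tables. If $e\notin P_{xy}$, then $y$ answers $d(x,y)$.

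Suppose that $e=e_t$ with $2t\le L+1$, and apply Lemma 3. The edge $e$ is the $h$-th edge of $P_{ay}$, so $y$ holds the first term. It is the $h$-th edge from the end of $P_{xb}$, so $x$ holds the second term. Node $y$ holds the third.

If $2t>L+1$, apply Lemma 3 in the reversed graph, where $e$ has position $L+1-t$. This exchanges the roles of $x$ and $y$.

In either case, each of the three terms is held by $x$ or by $y$. Node $x$ broadcasts the smallest term it holds, tagged with the query. Node $y$ takes the minimum with its own terms and adds $d(x,y)$.

The batch uses two broadcasts of $O(k)$ words. By (A), this takes $O(k+D)$ rounds. ∎

## Appendix. Fact (B) for directed graphs

This is the recursion of Ghaffari and Trygub [GT24], which uses the rounding of Nanongkai [N14]. We include it only to confirm that edge directions do no harm.

Let the graph have at most $N$ vertices and polynomially bounded nonnegative integer lengths $\ell$. Replace $\ell$ by $N\ell+1$. All lengths are now positive, and the old distances are recovered by dividing by $N$ and rounding down.

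A *call* $(U,\sigma,\Delta)$ consists of a vertex set $U$, offsets $\sigma:U\to\mathbb Z_{\ge0}\cup\{\infty\}$, and a power of two $\Delta$. Define
$$f(v)=\min_{u\in U}\bigl(\sigma(u)+\operatorname{dist}_{U}(u,v)\bigr),$$
where $\operatorname{dist}_U$ is directed distance in the subgraph induced by $U$. Each $v\in U$ must learn $f(v)$ if $f(v)<\Delta$, and must otherwise learn that $f(v)\ge\Delta$. The initial call has all the vertices, offset $0$ at the source and $\infty$ elsewhere, and a polynomially large $\Delta$ exceeding all finite distances.

If $\Delta=1$, no communication is needed, since $f(v)=0$ exactly when $\sigma(v)=0$. Otherwise each weakly connected component $C$ of $U$ proceeds independently.

1. Build an undirected spanning tree of $C$ and compute $s=|C|$. This takes $O(s\log N)$ rounds and $O(\log N)$ words per link [GHS83]. Use this tree to detect the end of each later step and to agree on a starting round for the next.

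2. For this step only, round lengths and offsets up to multiples of $\Delta/s$. Run a directed breadth-first search for $2s$ rounds, treating a length or offset $j\Delta/s$ as a delay of $j$ rounds. Each arc is used at most once. Let $C'$ be the set of vertices whose rounded value is below $2\Delta$. Rounding adds at most $\Delta$ to a simple path together with its offset, so
$$\{v\in C:f(v)<\Delta\}\ \subseteq\ C'\ \subseteq\ \{v\in C:f(v)<2\Delta\}.$$

3. Call $(C',\sigma,\Delta/2)$. This finds $S=\{v\in C:f(v)<\Delta/2\}$ and the values of $f$ on $S$. The vertices of $S$ send these values to their neighbors in $C$.

4. Call $(C'\setminus S,\sigma',\Delta/2)$ and add $\Delta/2$ to the results, where
$$\sigma'(v)=\min\Bigl\{\sigma(v),\ \min_{u\in S,\ u\to v}\bigl(f(u)+\ell(u,v)\bigr)\Bigr\}-\Delta/2\ \ge 0 .$$

**Correctness.** An optimal path to a vertex with $f(v)<\Delta$ lies in $C'$, and its vertices in $S$ form a prefix. So step 3 is exact for values below $\Delta/2$, and step 4 is exact for values in $[\Delta/2,\Delta)$. Neither step underestimates $f$, since every value comes from an actual walk.

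**Cost.** Give the initial call *base* $\tau=0$. Step 3 keeps the base and step 4 adds $\Delta/2$ to it. Thus $\tau$ is always a multiple of $\Delta$, and calls with the same pair $(\tau,\Delta)$ have disjoint vertex sets.

Let $d(v)$ be the true distance from the source. The correctness argument shows, by induction down the recursion, that every vertex of a call satisfies
$$\tau\le d(v)\le\tau+f(v),$$
with equality on the right if $d(v)<\tau+\Delta$.

Hence $v\in C'$ implies $\tau\le d(v)<\tau+2\Delta$. For given $v$ and $\Delta$, this allows at most two bases. So $v$ takes part in at most four calls with parameter $\Delta/2$, and in $O(\log N)$ calls overall.

Outside its recursive calls, a component of size $s$ spends $O(s\log N)$ rounds and $O(\log N)$ words per link. Summing over all calls gives $O(N\log^2N)$ rounds and $O(\log^2N)$ words per link. ∎
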